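# THE EXISTENCE OF REFERENCE PRIORS

Claude

*Autonomous unpublished manuscript*

A reference prior is meant to maximize the information expected from many replications of an experiment. This maximization has been known to have a limiting answer only when the asymptotic form of the likelihood is known, or when convergence is assumed. We prove that it has one for every identifiable model, of any dimension, that satisfies a weak moment condition and whose density is proportional to an expression built from algebraic operations, exponentials, logarithms, restricted analytic functions and case distinctions. Smoothness, common support, finite logarithmic divergence and a limit experiment are not assumed. Away from a parameter set of lower dimension, we expand the expected information and its maximum up to a vanishing error, and show that the maximizing priors converge. For a fixed bounded prior on a bounded space, uniform moments suffice and no set need be removed. Every subanalytic model has a unique reference prior on each of finitely many regions that fill the parameter space up to a null set.

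## 1. Introduction and notation.

1.1. *Background and goals.* Bernardo [4] proposed to choose an objective prior by maximizing the information $I\{q\mid\mathcal M^k\}$ expected from $k$ replications of a model $\mathcal M$ and letting $k$ grow; see also Berger and Bernardo [1]. Berger, Bernardo and Sun [3] formalized this as the maximizing missing information (MMI) property. For a scalar parameter, they showed that the reference prior is

$$\pi(\theta)=\lim_{k\to\infty}\frac{f_k(\theta)}{f_k(\theta_0)},\qquad f_k(\theta)=\exp\{E_\theta\log\pi^*(\theta\mid\mathbf x^{(k)})\},\tag{1.1}$$

where $\pi^*$ is an auxiliary prior. One of their hypotheses is that this limit exists, and that has had to be checked one class of models at a time.

Clarke and Barron [5] expanded the information for smooth models, and Scholl [19] proved convergence of the maximizing priors in that setting. Xie and Barron [24] treated the whole multinomial simplex. Ghosal and Samanta [13] and Ghosal [11] handled certain discontinuous densities. The general theory of Ibragimov and Has'minskii [15] and of Ghosal, Ghosh and Samanta [12] takes convergence of the local likelihood as a hypothesis. The theory of Watanabe [22] allows degenerate Fisher information, but requires an analytic log likelihood ratio. Haussler and Opper [14] gave Hellinger bounds of great generality, but these do not determine the constant term, which is the term that selects the prior.

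Our starting point is that most models in use are written down by a formula. This fact can take the place of the regularity conditions, and we use it for the following purposes.

GOAL 1. *Expand the missing information without knowing the asymptotic posterior.* Let $V(\theta,r)$ be the volume of the Hellinger ball of radius $r$ about $\theta$. Section 3.1 shows that

$$I\{q\mid\mathcal M^k\}=\int q(\theta)\log\frac{e^{c(\theta)}}{V(\theta,k^{-1/2})\,q(\theta)}\,d\theta+o(1),\tag{1.2}$$

where $c$ depends on neither $k$ nor $q$.

GOAL 2. *Prove that the maximization converges.* For finite $k$, the maximizing priors are typically discrete [2]. Section 3.2 shows that they converge, and evaluates the maximal information, and with it the minimax redundancy, up to $o(1)$.

GOAL 3. *Determine when the limit is a positive density with the MMI property.* This is done in Section 4. For subanalytic models the answer is always affirmative, region by region.

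1.2. *Notation.* The model is $\mathcal M=\{p(\mathbf x\mid\theta),\ \mathbf x\in\mathbb R^n,\ \theta\in\Theta\}$, with $\Theta\subset\mathbb R^d$ open. As in [3], $\mathbf x$ is the complete data vector, $\mathbf x^{(k)}$ consists of $k$ independent replications of it, and $\kappa\{\tilde p\mid p\}=\int p\log(p/\tilde p)$. With $\theta$ the true value, put

$$L(\tau)=\frac{p(\mathbf x^{(k)}\mid\tau)}{p(\mathbf x^{(k)}\mid\theta)},\qquad D_k(\theta,q)=-E_\theta\log\int L(\tau)q(\tau)\,d\tau .$$

If $q$ is a probability density, $D_k(\theta,q)$ is the redundancy of the Bayes mixture, and $I\{q\mid\mathcal M^k\}=\int q(\theta)D_k(\theta,q)\,d\theta$. The same notation is used for arbitrary prior measures. The supremum of the information over all probability measures on $S$ is $I_k^*(S)$.

Writing $|S|$ for Lebesgue measure, let

$$h^2(\theta,\tau)=\int\Big(\sqrt{p(\mathbf x\mid\theta)}-\sqrt{p(\mathbf x\mid\tau)}\Big)^2d\mathbf x,\qquad V(\theta,r)=|\{\tau\in\Theta:h(\theta,\tau)\le r\}|,$$

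and $V_k(\theta)=V(\theta,k^{-1/2})$. The positive constants $a,C,N$ may change from line to line, and $u\asymp v$ means that $|u/v|$ is bounded away from zero and infinity.

## 2. Definable models.

2.1. *Models given by a formula.* The following standard notion says what a formula is.

DEFINITION 1. A set is *definable* if it is described by a first-order formula involving real constants, $+$, $\times$, $<$, the exponential function, and restrictions to compact boxes of functions analytic near those boxes. It is (globally) *subanalytic* if the unrestricted exponential is not needed. A function is definable or subanalytic if its graph is.

The definable sets form the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [10]. We use the following consequences; see [9] for the first three and [25] for the last.

- (O1) Limits and infima of definable families of functions are definable. A point can be chosen definably from each member of a definable family of nonempty sets, with equal choices for equal sets.
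- (O2) A definable function of one variable is piecewise $C^1$ and monotone, and so has one-sided limits. The number of pieces is bounded in a definable family.
- (O3) A definable subset of $\mathbb R^d$ either contains a ball or has dimension less than $d$, in which case it is null and nowhere dense. Definable functions are continuous off a set of the latter kind. Definable maps do not raise dimension, and $\dim(\bar S\setminus S)<\dim S$.
- (O4) In a definable family of subsets of a fixed bounded set, each of dimension less than $d$, the $\varepsilon$-neighborhoods have volume $O(\varepsilon)$ uniformly.

By (O3), if countably many definable sets cover almost all of a ball, then one of them contains a smaller ball. We call this the *covering principle*.

DEFINITION 2 (Definable model). The model $\mathcal M$ is *definable* if:

1. $p(\mathbf x\mid\theta)=g(\mathbf x,\theta)/Z(\theta)$, where $g\ge0$ is definable on $\mathbb R^n\times\Theta$ and $Z(\theta)=\int g\,d\mathbf x\in(0,\infty)$;
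2. distinct values of $\theta$ give distinct distributions;
3. for each $\theta$ there is $\varepsilon>0$ with $E_\theta[p(\mathbf x\mid\theta)^\varepsilon+|\mathbf x|^\varepsilon]<\infty$.

The function $Z$ need not be definable. The class contains the normal, Student, gamma, beta, Weibull and extreme value families, with unknown shapes and endpoints. It also contains identifiable finite mixtures, truncations, and change-point and neural network regressions built from these, with covariates drawn from a definable density. Finitely many atoms are accommodated by spreading each over a unit cube.

Condition 2 can be arranged by reparametrization. Equality of distributions is a definable relation by (O3), so one may choose representatives by (O1) and decompose them into finitely many cells.

Integrals of definable functions need not be definable, so we need a slightly larger class.

DEFINITION 3. A function $F$ with values in $[0,\infty]$ is *almost definable* if, for each $\delta>0$, there is a definable $G$ with $e^{-\delta}G\le F\le e^{\delta}G$ everywhere.

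This class is closed under products, quotients and infima over some of the variables. By (O2), its one-variable members have limits in $[0,\infty]$.

LEMMA 1. *If $f(b,\mathbf y)\ge0$ is almost definable, then so is $b\mapsto\int f(b,\mathbf y)\,d\mathbf y$.*

For subanalytic $f$, a stronger statement is due to Comte, Lion and Rolin [7]. We use the lemma only as a tool, and prove it in Appendix A to keep the paper self-contained.

2.2. *Ordinary points.* The usual regularity conditions will be replaced by three coarse properties of the Hellinger distance.

DEFINITION 4. A point of $\Theta$ is *ordinary* if it has a neighborhood $D$ such that, for some $a,C,r_0>0$:

(i) the model is Hellinger continuous on $D$, and $h(\theta,\tau)\ge a\min(1,|\theta-\tau|)$ for $\theta\in D$, $\tau\in\Theta$;

(ii) as $r\to0$, $\log V(\theta,r)/\log r$ converges uniformly on $D$ to a continuous function $2\lambda(\theta)$;

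(iii) $V(\theta,2r)\le CV(\theta,r)$ for $\theta\in D$ and $r\le r_0$.

The open set of ordinary points is denoted by $\Theta^*$.

These properties allow densities with moving jumps, cusps and poles. In a definable model they hold automatically at nearly every point.

THEOREM 1. *In a definable model, $\Theta^*$ is definable and $\Theta\setminus\Theta^*$ has dimension less than $d$. For $\theta,\tau\in\Theta^*$, the function $V(\theta,\cdot)$ is regularly varying at zero with index $2\lambda(\theta)\ge d$, and $V(\theta,r)/V(\tau,r)$ has a limit in $[0,\infty]$ as $r\to0$.*

PROOF. See Appendix B. □

In particular, when $d=1$ only finitely many points fail to be ordinary.

## 3. The missing information.

3.1. *Expansion through the constant term.* In (1.1), we take $\pi^*$ uniform on a compact set $W\subset\Theta^*$ whose interior contains the parameter values under consideration. Thus $\log f_k(\theta)=D_k(\theta,\mathbf 1_W)$.

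THEOREM 2 (Expansion of the information). *Let $\mathcal M$ be a definable model.*

(a) *For every $\theta\in\Theta^*$, the limit*
$$c(\theta)=\lim_{k\to\infty}\log\{f_k(\theta)V_k(\theta)\}$$
*exists and does not depend on $W$. The function $c$ is locally bounded and almost everywhere continuous. Consequently, the limit (1.1) exists in $[0,\infty]$ for all $\theta,\theta_0\in\Theta^*$.*

(b) *Let $q$ be a bounded probability density with compact support in $\Theta^*$. Then (1.2) holds. Moreover, wherever $q$ is positive and continuous,*
$$D_k(\theta,q)=-\log V_k(\theta)+c(\theta)-\log q(\theta)+o(1).$$

(c) *Suppose that $\Theta$ is bounded and $\sup_\theta E_\theta[p(\mathbf x\mid\theta)^\varepsilon+|\mathbf x|^\varepsilon]<\infty$ for some $\varepsilon>0$. Then (1.2) holds for every bounded probability density on $\Theta$.*

PROOF. Parts (a) and (b) are proved in Appendices C and D, and part (c) in Appendix E. □

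The obstacle in (a) is that $\log f_k$ is an integral whose dimension grows with $k$, so Lemma 1 does not apply to it. We show that, to any prescribed accuracy, it is determined by finitely many Hellinger transforms of a single observation, with $k$ entering as a real parameter. It therefore cannot oscillate. Some hypothesis like definability is needed for this.

EXAMPLE 1 (A model for which the limit does not exist). On $(0,2\pi)$, let

$$p(x\mid\theta)=\frac1{2\pi}\Big\{1+\sum_{j\ge0}a_j\cos 2^j(x-\theta)\Big\}.$$

Take $a_j=\eta2^{-j/2}$ for $\theta\in(0,1)$, and $a_j=\eta2^{-j/2}\exp(j^{1/3}\sin j^{1/3})$ for $\theta\in(2,3)$, with $\eta$ small. By Parseval's identity, $h(\theta,\tau)\asymp a_j$ when $|\theta-\tau|\asymp2^{-j}$ within either interval. All points are ordinary, but the ratio of the volumes $V_k$ in the two intervals has lower limit $0$ and upper limit $\infty$. Lemma 2 below, which does not use definability, gives $f_k\asymp1/V_k$. Hence the limit (1.1) does not exist.

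3.2. *Convergence of the maximizing priors.* We now let the prior depend on $k$ in an arbitrary way.

THEOREM 3 (Maximal information). *Let $\mathcal M$ be a definable model, and let $K\subset\Theta^*$ be a nonempty compact definable set equal to the closure of its interior. Then*

$$I_k^*(K)=\log\int_Kf_k(\theta)\,d\theta+o(1),\tag{3.1}$$

*and the minimax redundancy $\inf_m\sup_{\theta\in K}\kappa\{m\mid p(\mathbf x^{(k)}\mid\theta)\}$ has the same expansion. The densities $f_k\mathbf 1_K/\int_Kf_k$ converge weakly to a probability measure $\pi_K$, carried by the points where $\lambda$ is largest in $K$. Every sequence of probability measures $Q_k$ on $K$ with $I\{Q_k\mid\mathcal M^k\}=I_k^*(K)-o(1)$ converges weakly to $\pi_K$.*

PROOF. See Appendix F. □

## 4. Reference priors.

4.1. *Existence.* Following [3], a function $\pi$ has the *MMI property* on an open set $\Omega$ if

$$\lim_{k\to\infty}[I\{\pi_0\mid\mathcal M^k\}-I\{p_0\mid\mathcal M^k\}]\ge0$$

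for every positive continuous $p$ and every compact $\Theta_0\subset\Omega$ of positive measure. Here $\pi_0$ and $p_0$ are the normalized restrictions to $\Theta_0$. We call such a $\pi$ a reference prior on $\Omega$. The separate requirement of permissibility in [3] is discussed in Section 5.

DEFINITION 5. Two ordinary points $\theta,\tau$ have the *same rate* if $V(\theta,r)\asymp V(\tau,r)$ as $r\to0$. An open set $\Omega\subset\Theta^*$ is *homogeneous* if this holds uniformly for $\theta,\tau$ in compact subsets of $\Omega$.

THEOREM 4. *Let $\mathcal M$ be a definable model.*

(a) *If $\Omega$ is homogeneous and $\theta_0\in\Omega$, then*
$$\pi(\theta)=\lim_{k\to\infty}\frac{f_k(\theta)}{f_k(\theta_0)}=e^{c(\theta)-c(\theta_0)}\lim_{r\to0}\frac{V(\theta_0,r)}{V(\theta,r)}\tag{4.1}$$
*is a reference prior on $\Omega$. It is almost everywhere continuous and $\log\pi$ is locally bounded. Among functions with locally bounded logarithm, it is unique up to a constant factor and null sets. For $K\subset\Omega$, the limit $\pi_K$ of Theorem 3 is the normalized restriction of $\pi$ to $K$.*

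(b) *If $\Omega\subset\Theta^*$ is open and definable, then either $\Omega$ becomes homogeneous after a closed set of dimension less than $d$ is deleted, or no positive continuous function has the MMI property on $\Omega$.*

PROOF. (a) Theorems 1 and 2 give (4.1), and homogeneity gives the local bounds. By Lemma 3, $\log\pi$ is a locally uniform limit of definable functions, so it is almost everywhere continuous. For any bounded probability density $q$ on $\Theta_0$, (1.2) and bounded convergence give

$$I\{\pi_0\mid\mathcal M^k\}-I\{q\mid\mathcal M^k\}\longrightarrow\kappa\{\pi_0\mid q\}\ge0 .$$

If $\tilde\pi$ also has the MMI property, then $\kappa\{\pi_0\mid\tilde\pi_0\}\le\kappa\{\pi_0\mid p_0\}$ for all positive continuous $p$, and the right side can be made arbitrarily small. The statement about $\pi_K$ follows from bounded convergence.

(b) The set of pairs in $\Omega^2$ with $V(\tau,r)/V(\theta,r)\to0$ is definable, since $V$ may be replaced by the definable function $U$ of (B.2). Suppose that it is null. Then almost all points have the same rate as a single $\theta_0$. The points near which $\log\{U(\theta,r)/U(\theta_0,r)\}$ is uniformly bounded for small $r$ form an open definable set, which is dense by the covering principle. This is the first alternative.

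Otherwise, by Step 2 of Appendix B, the ratio tends to zero uniformly for $\theta\in D_1$, $\tau\in D_2$, where $D_1,D_2$ are disjoint closed balls. Let $\varphi_i$ be a continuous density supported in $D_i$. Given a positive continuous $\pi$, take $p=\pi+\eta(\varphi_2-\varphi_1)$ with $\eta>0$ small, and $\Theta_0=D_1\cup D_2$. By (1.2), $I\{p_0\mid\mathcal M^k\}-I\{\pi_0\mid\mathcal M^k\}\to\infty$. □

The last factor in (4.1) is geometric, and is akin to the Hellinger priors of Shemyakin [20]. The factor $e^{c}$ accounts for the shape of the posterior.

For the following class of models, no condition on rates has to be checked.

THEOREM 5 (Subanalytic models). *Let $\mathcal M$ satisfy conditions 1 and 2 of Definition 2 with $g$ subanalytic. Then condition 3 holds, and $\Theta$ is the union of a set of dimension less than $d$ and finitely many homogeneous open sets. On each of these, (4.1) is the unique reference prior.*

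PROOF. See Appendix G. □

This covers, for example, all identifiable piecewise algebraic families, including uniform distributions on polytopes or other semialgebraic regions with unknown coefficients, and their finite mixtures. The conclusion can fail when an exponent is itself unknown.

EXAMPLE 2 (Three-parameter gamma model). Let $g=(x-\mu)^{\alpha-1}e^{-(x-\mu)/\sigma}\mathbf 1_{\{x>\mu\}}$, with $0<\alpha<2$. A small shift $t$ of $\mu$ has Hellinger length of order $|t|^{\alpha/2}$ ([15], Chapters V and VI), and $h$ is locally Lipschitz in $(\sigma,\alpha)$. At an ordinary point, (i) and the triangle inequality then give

$$h\asymp|\Delta\mu|^{\alpha/2}+|\Delta\sigma|+|\Delta\alpha|,\qquad\text{so that}\qquad\lambda=1+1/\alpha .$$

No positive continuous function has the MMI property for the joint parameter. The maximizing priors on $K$ still converge, to a measure concentrated on the smallest shape in $K$.

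4.2. *The whole parameter space.* Theorem 3 extends across the exceptional set when its surroundings contain few distinguishable distributions. Let $\mathcal N(S,r)$ be the least number of Hellinger balls of radius $r$, centered in $\Theta$, that cover $S$.

THEOREM 6. *In the setting of Theorem 4(a), suppose that*

$$\inf_{K\subset\Omega\ \mathrm{compact}}\ \limsup_{r\to0}\ V(\theta_0,r)\,\mathcal N(\Theta\setminus K,r)=0.\tag{4.2}$$

*Then $\int_\Omega\pi<\infty$ and $I_k^*(\Theta)=\log f_k(\theta_0)+\log\int_\Omega\pi+o(1)$. Priors on $\Theta$ attaining this value up to $o(1)$ converge weakly to $\pi\mathbf 1_\Omega/\int_\Omega\pi$.*

PROOF. See Appendix H. □

4.3. *Determining the reference prior.* A limiting likelihood was not needed for existence. When one is available, it identifies the constant term.

THEOREM 7. *Let $\theta\in\Theta^*$, let $\Gamma_k$ be invertible matrices, and put $S_{k,R}=\{u:h(\theta,\theta+\Gamma_ku)\le R/\sqrt k\}$. Suppose that, for each $R$, these sets are uniformly bounded for large $k$, and that each bounded set lies in $S_{k,R}$ for some $R$ and all large $k$. If the finite-dimensional laws of $u\mapsto L(\theta+\Gamma_ku)$ converge to those of a measurable process $L_\infty$, then*

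$$f_k(\theta)\,|\det\Gamma_k|\longrightarrow\exp\Big\{-E\log\int L_\infty(u)\,du\Big\}.$$

PROOF. See Appendix H. □

EXAMPLE 3 (Singular smooth models). Let $\mathcal M$ be definable, with $\Theta$ bounded and $h(\theta,\tau)\le C|\theta-\tau|$. Then $V\asymp r^d$ locally uniformly on $\Theta^*$, which is therefore homogeneous. Also, $\mathcal N(S,r)$ is at most $Cr^{-d}$ times the volume of the Euclidean $r$-neighborhood of $S$, so (4.2) holds.

By Rademacher's theorem, the model is differentiable in quadratic mean almost everywhere. At such a point of $\Theta^*$, the Fisher information $i(\theta)$ is nonsingular by (i). Theorem 7 applies with $\Gamma_k=k^{-1/2}\mathrm{Id}$ and $L_\infty(u)=\exp(u'\Delta-u'i(\theta)u/2)$, where $\Delta\sim\mathrm N(0,i(\theta))$. It gives $f_k\sim(k/2\pi e)^{d/2}\sqrt{\det i}$, and hence

$$I_k^*(\Theta)=\frac d2\log\frac k{2\pi e}+\log\int_\Theta\sqrt{\det i(\theta)}\,d\theta+o(1).$$

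The maximizing priors converge to Jeffreys prior. Thus the formula of Clarke and Barron holds on the whole space, however $i$ degenerates. One case is a finite normal mixture with bounded, ordered means and variances in a compact subinterval of $(0,\infty)$. It suffices to use stereographic coordinates for the unit vector of square roots of the weights; components may nearly vanish or nearly coincide.

EXAMPLE 4 (Triangular distribution). Let $p(x\mid\theta)=2\min\{x/\theta,(1-x)/(1-\theta)\}$ on $(0,1)$. Its square root is locally Lipschitz in $\theta$, uniformly in $x$, and differentiable for $\theta\ne x$. The model is therefore differentiable in quadratic mean, with $i(\theta)=1/\theta+1/(1-\theta)$. The mean is $(1+\theta)/3$, so $h(\theta,\tau)\ge|\theta-\tau|/6$. All of $(0,1)$ is thus ordinary and homogeneous, and the reference prior is $\mathrm{Be}(\theta\mid1/2,1/2)$, as conjectured in Example 11 of [3].

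## 5. Conclusions and generalizations.

For a model given by a formula, the convergence on which reference analysis rests need not be assumed. The information has an expansion through the constant term, and its maximizers converge on the compact sets of Theorem 3. Whether the limit is a positive density is decided by the Hellinger balls of a single observation.

Several questions remain outside these results. We have not proved convergence of the maximizers on the whole space when (4.2) fails. We obtain continuity of the reference prior only almost everywhere. Permissibility must be checked separately and can fail; the mixture in Example 4 of [3] is a definable model. Finally, we have considered the joint information about all parameters, and have not treated countably infinite sample spaces.

## APPENDIX A: PROOF OF LEMMA 1

The argument adapts asymptotic integration in Hardy fields of finite rank (Rosenlicht [18]). By Tonelli's theorem and induction, we may take $f$ definable and $y$ scalar. The set of $b$ for which $f(b,\cdot)=\infty$ on an interval is definable, so we may also take $f$ finite.

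*Step* 1. Call an open interval *good* for $f(b,\cdot)$ if it carries a definable $C^1$ function $G$ with $f/N\le G'\le Nf$ for some integer $N$. Suppose that one $N$ and finitely many definable families of functions $G$ suffice to cover $\{y:f(b,y)>0\}$, for every $b$, by $N$ points and $N$ good intervals. By (O1) and (O2), this set then splits, definably in $b$, into boundedly many points and intervals on which $f/G'$ varies by a factor of at most $e^\delta$. On each interval, $\int f$ is within that factor of $\inf(f/G')$ times the increment of $G$. This proves the lemma.

Assume that no such finite data exist. The compactness theorem gives an elementary extension $M$ of $\mathbb R_{\mathrm{an},\exp}$ and a parameter $b$ in $M$ for which no finite cover defined over $M$ exists, with $N$ an ordinary integer. A second application gives a point $y\notin M$, in a further extension, which has $f(b,y)>0$ and lies in no good interval defined over $M$.

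Identify $M$-definable functions with their values at $y$, and write $f$ for $f(b,\cdot)$. By o-minimality, any first-order property of $y$ over $M$ holds throughout an *$M$-interval*, meaning an open interval about $y$ with endpoints in $M\cup\{\pm\infty\}$. Derivatives are therefore well defined, and $u'=0$ exactly when $u\in M$. In this appendix, $u\asymp v$ means that $|u/v|$ and $|v/u|$ are bounded by an ordinary integer. By the choice of $y$,

$$\text{no $M$-definable $G$ has }G'\asymp f.\tag{A.1}$$

*Step* 2. Definable functions are piecewise given by terms in the restricted analytic functions, ring operations, $\exp$ and $\log$ ([10], Corollary 4.7). Let $t_1,\dots,t_m$ be the subterms of such a term for $f$ near $y$. Let $E$ be the field of values of subanalytic functions at $t_1,\dots,t_m$ and elements of $M$. The chain rule, applied first to the subterms and then on $C^1$ cells, shows that $E$ is closed under differentiation.

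The valuation inequality ([23]; [8], Section 5) states that adjoining $m$ elements to a model of the subanalytic theory raises the rational rank of the value group by at most $m$. That is, any nonzero $u_0,\dots,u_m\in E$ satisfy

$$\textstyle\prod_ju_j^{n_j}\asymp\beta\quad\text{for some $\beta\in M$ and integers $n_j$, not all zero.}\tag{A.2}$$

*Step* 3. Put $f_0=f$, $z_0=y$, and recursively

$$z_{j+1}=\log|f_j|,\qquad f_{j+1}=f/z_{j+1}'=ff_j/f_j' .$$

Then $f=f_jz_j'$ and $f_j\in E$. No $f_j$ satisfies $f_j\asymp\beta\in M$, since $G=\beta z_j$ would contradict (A.1). In particular $f_j'\neq0$, so the recursion never stops. With $w=f_{j+1}/f_j$, we have $f_j'=f/w$ and

$$\rho_j:=\frac{f_{j+1}'}{f}=\frac{z_{j+2}'}{z_{j+1}'}=1+\frac{w'}{z_j'} .$$

By (A.1), $\rho_j\asymp1$ is impossible. Suppose that $\rho_j$ is infinite. Then $|w'|\ge2|z_j'|$ on an $M$-interval on which $w$, $w'$ and $z_j'$ have constant signs. Move to the endpoint toward which $|w|$ decreases. By the mean value theorem, $z_j$ has a limit $\beta\in M$ there, and $|z_j-\beta|\le|w|/2$. Then $G=f_j(z_j-\beta)$ satisfies

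$$G'=f\{1+(z_j-\beta)/w\}\asymp f,$$

contrary to (A.1). Hence every $\rho_j$ is infinitesimal.

*Step* 4. Apply (A.2) to $f_0,\dots,f_m$, and let $i$ be the first index with $n_i\ne0$. The function $S=\sum_jn_jz_{j+1}-\log|\beta|$ is bounded by an integer. Since the $\rho_j$ are infinitesimal, $|S'|\ge|z_{i+1}'|/2$. Both statements hold on an $M$-interval on which the derivatives have constant signs. So $z_{i+1}=\log|f_i|$ varies there by at most an integer. Evaluating at a point of $M$ in the interval gives $f_i\asymp\beta'\in M$, contradicting Step 3. □

## APPENDIX B: PROOF OF THEOREM 1

*Step* 1 (Definable substitutes). By Lemma 1, we may divide $g$ by a definable function of $\theta$ so that $1/2\le Z\le2$. For positive $\alpha_0,\dots,\alpha_m$ with sum one, consider the Hellinger transform

$$A_\alpha(\theta_0,\dots,\theta_m)=\int\prod_ip(\mathbf x\mid\theta_i)^{\alpha_i}\,d\mathbf x .$$

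With $g_i=g(\cdot,\theta_i)$, the arithmetic–geometric mean inequality gives

$$1-A_\alpha=\inf_{b_0,\dots,b_m>0}\frac{\int\{\sum\alpha_ib_ig_i-\prod(b_ig_i)^{\alpha_i}\}\,d\mathbf x}{\int\sum\alpha_ib_ig_i\,d\mathbf x},\tag{B.1}$$

the infimum being attained at $b_i=1/Z(\theta_i)$. Both integrands are nonnegative. Hence $1-A_\alpha$ is almost definable, and so is $h^2=2(1-A_{(1/2,1/2)})$.

Fix a definable $H$ with $h\le H\le2h$. Lemma 1, applied to the volume of $\{\tau:H(\theta,\tau)\le r\}$, gives a definable $U$ with

$$V(\theta,r/2)\le U(\theta,r)\le2V(\theta,r).\tag{B.2}$$

Conditions (i)–(iii) are equivalent to first-order conditions on $H$ and $U$, so $\Theta^*$ is definable. By (O3), it remains to show that every ball $D\subset\Theta$ contains a ball on which they hold. We shrink $D$ repeatedly.

*Step* 2 (Uniformity). *If a definable $u(\theta,t)$ has a finite limit as $t\to0$ for each $\theta$ in a ball, then on some smaller ball the limit is continuous and the convergence is uniform.*

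By (O3), we may suppose that the limit is zero. Let $\bar u(\theta)=\limsup_{(\tau,t)\to(\theta,0)}|u(\tau,t)|$. If $\bar u>0$ on a ball, then $\bar u>1/j$ on a smaller one. The covering principle, applied to the sets $\{\theta:|u(\theta,t)|<1/j\text{ for all }t<1/l\}$, $l\geq1$, contradicts this. So $\bar u=0$ on some closed ball, and compactness gives uniform convergence.

*Step* 3 (Continuity and a polynomial bound). The functions $\int g\,(g^{1/j}+|\mathbf x|^{1/j})\,d\mathbf x$ are almost definable. By the covering principle, we may assume that one of them is bounded on $D$. Put

$$g_T=\min(g,T)\,\mathbf 1_{\{|\mathbf x|\le T,\ \theta\in D\}}.$$

Then $\|g(\cdot,\theta)-g_T(\cdot,\theta)\|_1\le CT^{-\varepsilon}$ on $D$, for some $\varepsilon>0$. Also, $h^2(\theta,\tau)\le4\|g(\cdot,\theta)-g(\cdot,\tau)\|_1$.

By (O3) and Fubini's theorem, there is a smaller ball such that, for each $\theta$ in it, $g$ is continuous at $(\mathbf x,\theta)$ for almost all $\mathbf x$. Bounded convergence for $g_T$ then gives Hellinger continuity there.

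By (O2), $g_T$ has total variation at most $CT$ in each coordinate of $\theta$. Choosing $T$ as a suitable power of $|u|$, we obtain, for $|u|\le1$ and some $\beta>0$,

$$\int_{\theta,\,\theta+u\in D}h^2(\theta,\theta+u)\,d\theta\le C(T^{n+1}|u|+T^{-\varepsilon})\le C|u|^\beta .$$

Suppose that $\theta$ is farther than $s$ from $\partial D$, and that $V(\theta,r)$ is less than half the volume of a Euclidean ball of radius $s$. Then the average of $h^2(\theta,\theta+u)$ over $|u|\le s$ is at least $r^2/2$. Markov's inequality and (O4) give, for some $\gamma>0$,

$$|\{\theta\in D:V(\theta,r)<v\}|\le Cv^\gamma r^{-2},\qquad v>0,\ 0<r\le1.\tag{B.3}$$

This estimate holds for any bounded open definable $D$ on which the moment bound is uniform. By the Borel–Cantelli lemma along $r=2^{-j}$, and (O2), $\log U(\theta,r)/\log r$ has a limit at most $3/\gamma$ for almost all $\theta\in D$.

*Step* 4 (A linear lower bound). Let $\ell(\theta)=\liminf_{\tau\to\theta}H(\theta,\tau)/|\theta-\tau|$, and suppose that $\ell=0$ on a ball. By (O1) and (O2), there are definable unit vectors $u(\theta,t)$ with $H(\theta,\theta+tu(\theta,t))=o(t)$, and these vectors converge as $t\to0$. By Step 2, there is a ball, of radius $2s$ say, on which the $o(t)$ is uniform and $\langle u(\theta,t),e\rangle\ge1/2$ for a fixed unit vector $e$ and all small $t$.

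Starting at its center, take $\lfloor s/t\rfloor$ steps $\theta\mapsto\theta+tu(\theta,t)$. The endpoint is at Euclidean distance between $(s-t)/2$ and $s$ from the center, and at Hellinger distance $o(1)$. A limit point contradicts identifiability.

Hence $\ell>0$ on a ball. By the covering principle, we may take $D$ closed with $h(\theta,\tau)\ge a|\theta-\tau|$ on $D\times D$.

*Step* 5 (Distant points). We use a dimension argument; compare the study of definable metrics by Walsberg [21]. For $\tau\in\Theta\setminus D$, the number $\rho(\tau)=\inf_{\theta\in D}H(\theta,\tau)$ is positive, by compactness and identifiability. Choose $\sigma(\tau)\in D$ definably with $H(\sigma(\tau),\tau)\le2\rho(\tau)$. The set $S$ of all pairs $(\sigma(\tau),\rho(\tau))$ has dimension at most $d$.

If $\theta\in D$ is a Hellinger limit of points $\tau_j\notin D$, then $\rho(\tau_j)\to0$, and $\sigma(\tau_j)\to\theta$ by Step 4. Thus $(\theta,0)\in\bar S\setminus S$. By (O3), some smaller closed ball contains no such $\theta$. It is at positive Hellinger distance from $\Theta\setminus D$, which proves (i).

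*Step* 6 (Regular variation). By (i), $V(\theta,r)\le Cr^d$ for small $r$. Steps 2 and 3 now give (ii) on a smaller ball, with $2\lambda\ge d$. For fixed $\theta$ and $s\in(0,1)$, the definable ratio $U(\theta,sr)/U(\theta,r)$ has a limit. Multiplying along $r=s^j$ shows that this limit is $s^{2\lambda(\theta)}$. The covering principle gives (iii).

Finally, let $H_\delta$ be definable and within a factor $e^\delta$ of $h$. Let $U_\delta$ be definable and within that factor of $|\{\tau:H_\delta(\theta,\tau)\le r\}|$. Then

$$e^{-\delta}U_\delta(\theta,e^{-\delta}r)\le V(\theta,r)\le e^\delta U_\delta(\theta,e^\delta r).$$

For each $\theta\in\Theta^*$, the preceding argument shows that $U_\delta(\theta,\cdot)$ is regularly varying with index $2\lambda(\theta)$. Therefore

$$\limsup_{r\to0}|\log V(\theta,r)-\log U_\delta(\theta,r)|\le(1+2\lambda(\theta))\delta.\tag{B.4}$$

Since $\delta$ is arbitrary, the remaining assertions follow. □

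## APPENDIX C: LOCALIZATION OF THE LIKELIHOOD

The two devices used here are classical; see [15], Chapter I, and Le Cam [16], Chapter 16. At every $\theta\in\Theta$,

$$E_\theta|L(\tau)-L(\tau')|\le2\sqrt k\,h(\tau,\tau').\tag{C.1}$$

Hence, for any probability measure $\nu$ on the Hellinger ball of radius $s/\sqrt k$ about $\theta$,

$$P_\theta\Big\{\int L\,d\nu<\tfrac12\Big\}\le4s.\tag{C.2}$$

Let $K$ be compact, and let $W\subset\Theta^*$ be a compact neighborhood of $K$. Put

$$B_s=\{\tau\in W:h(\theta,\tau)\le s/\sqrt k\},\qquad Y(S)=\frac1{V_k(\theta)}\int_SL(\tau)\,d\tau .$$

By (i), for fixed $s$ and large $k$, $B_s$ is the whole Hellinger ball and has Euclidean radius $O(k^{-1/2})$.

LEMMA 2. *Uniformly in $\theta\in K$ and large $k$, for $0<s\le1\le R$,*

$$P_\theta\{Y(B_1)<as^N\}\le4s,\qquad E_\theta Y(W)^{1/2}\le C,\qquad E_\theta Y(W\setminus B_R)^{1/2}\le Ce^{-aR^2}.$$

*Consequently, the variables $\log Y(S)$ with $B_1\subset S\subset W$ are uniformly integrable, and $\log(f_kV_k)=-E_\theta\log Y(W)$ is bounded. Also, $E_\theta\log Y(B_R)\to E_\theta\log Y(W)$ as $R\to\infty$, uniformly in $\theta$ and $k$.*

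PROOF. By (iii), $|B_s|\ge as^NV_k$ for $s\le1$, so (C.2) gives the first bound. By (ii) and (iii), $|B_s|\le Cs^NV_k$ for all $s\ge1$.

The shell $B_{2s}\setminus B_s$ splits into a bounded number of pieces, each within distance $s/(2\sqrt k)$ of a point of the shell. For small radii this follows from (iii), by comparing the volumes of disjoint balls. For other radii it follows from compactness of $W$.

Since $h^2$ is convex in each density, every mixture over a piece $S$ has Hellinger affinity at most $1-s^2/(8k)$ with $p(\cdot\mid\theta)$. The uniform mixture over $S$ of the laws of $\mathbf x^{(k)}$ is a product of predictive densities, each of which is such a mixture. Integrating out the observations from last to first gives

$$E_\theta Y(S)^{1/2}\le(|S|/V_k)^{1/2}e^{-s^2/8}\le Cs^{N/2}e^{-s^2/8}.$$

Summing over the pieces and over $s=2^jR$ proves the third bound. The second follows because $E_\theta Y(B_1)\le1$. The first two bounds give exponential tails for $\log Y(S)$, and the remaining statements follow. □

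## APPENDIX D: PROOF OF THEOREM 2(a) AND (b)

The main step is the following approximation.

LEMMA 3. *For each compact $K$ in the interior of $W$ and each $\delta>0$, there is a definable function $G$ with $|\log f_k(\theta)-G(\theta,k)|\le\delta$ for all $\theta\in K$ and all large integers $k$.*

PROOF. All errors below are uniform in $\theta\in K$ and large $k$.

*Step* 1. Let $U_k=U(\theta,k^{-1/2})$ and $B=\{\tau:H(\theta,\tau)\le2R/\sqrt k\}$. These are definable in $(\theta,k)$, with $U_k\asymp V_k$ and $B_R\subset B\subset B_{2R}$. Put

$$X=U_k^{-1}\int_BL(\tau)\,d\tau,\qquad X_T=U_k^{-1}\int_B\min\{L(\tau),T\}\,d\tau .$$

By Lemma 2, we can fix $R$ and a bounded Lipschitz truncation $\varphi$ of the logarithm so that $\log f_k$ is as close as desired to $-\log U_k-E_\theta\varphi(X)$.

By (iii), $B$ is covered by at most $m(\eta)$ Hellinger balls of radius $\eta/\sqrt k$, with $m(\eta)$ independent of $\theta$ and $k$. Let $\hat\tau$ be the center assigned to $\tau$. With probability at least $1-m(\eta)/T$, we have $L\le T$ at every center. On that event,

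$$0\le X-X_T\le U_k^{-1}\int_B|L(\tau)-L(\hat\tau)|\,d\tau,$$

and the right side has expectation at most $C\eta$ by (C.1). Hence

$$X-X_T\to0\quad\text{in probability as }T\to\infty,\text{ uniformly in }\theta,k.\tag{D.1}$$

Fix $T$ large. Since $0\le X_T\le CT$, we may approximate $\varphi$ by a polynomial on that interval. It remains to approximate each moment

$$E_\theta X_T^m=U_k^{-m}\int_{B^m}E_\theta\prod_{i=1}^m\min\{L(\tau_i),T\}\,d\tau_1\cdots d\tau_m.\tag{D.2}$$

*Step* 2. We use a uniform form of the fact that Hellinger transforms determine a finite experiment [16]. The function

$$\psi(s_0,\dots,s_m)=s_0\prod_{i=1}^m\min(s_i/s_0,T)$$

is homogeneous of degree one. It extends continuously to the closed simplex and vanishes on its boundary.

Such a function is a uniform limit on the simplex of linear combinations of the monomials $\prod s_i^{\alpha_i}$, where $\alpha_i>0$ and $\sum\alpha_i=1$. Indeed, let a finite signed measure $\nu$ on the open simplex annihilate these monomials. In the coordinates $\log(s_i/s_0)$, the Laplace transform of $s_0\,d\nu$ vanishes on an open set. So $\nu=0$, and the Hahn–Banach theorem gives the claim.

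Substitute $s_i=p(\mathbf x^{(k)}\mid\tau_i)$, with $\tau_0=\theta$, use homogeneity, and integrate. For each $\eta>0$, we obtain finitely many coefficients $b_\alpha$ such that, for all $k$ and all parameter values,

$$\Big|E_\theta\prod_{i=1}^m\min\{L(\tau_i),T\}-\sum_\alpha b_\alpha A_\alpha(\theta,\tau_1,\dots,\tau_m)^k\Big|\le(m+1)\eta .$$

*Step* 3. By (B.1), there is a definable $u_\alpha$ within a factor $e^{\eta'}$ of $1-A_\alpha$. Then $|A_\alpha^k-e^{-ku_\alpha}|\le\eta'+1/k$. So (D.2) is as close as desired to a fixed linear combination of the functions

$$(\theta,k)\longmapsto U_k^{-m}\int_{B^m}e^{-ku_\alpha(\theta,\tau_1,\dots,\tau_m)}\,d\tau_1\cdots d\tau_m .$$

Here $k$ may be treated as a real variable, so these functions are almost definable by Lemma 1. They are bounded for $\theta\in K$ and large $k$, and are therefore uniform limits of definable functions there. □

*Proof of* (a). By Lemma 3 and (B.4), the bounded sequence $\log(f_kV_k)$ is eventually within $C\delta$ of $G(\theta,k)+\log U_\delta(\theta,k^{-1/2})$. The latter converges by (O2). Since $\delta$ is arbitrary, $c(\theta)$ exists. It is a locally uniform limit of definable functions, so it is almost everywhere continuous by (O3). Lemma 2 gives local boundedness. It also gives independence of $W$, because $B_R$ eventually does not depend on $W$.

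*Proof of* (b). Choose $W$ to be a neighborhood of the support of $q$. If $q$ is positive and continuous at $\theta$, Lemma 2 shows that $\int qL/\int_WL\to q(\theta)$ in probability, with uniformly integrable logarithm. This gives the formula for $D_k$.

Next, let $u$ be the uniform density on $W$, and let $m_q,m_u$ be the marginal densities of $\mathbf x^{(k)}$. Then

$$I\{q\mid\mathcal M^k\}=\int q\log(f_k|W|)\,d\theta-\kappa\{m_u\mid m_q\}.$$

Under the prior $u$, the ratio $m_q/m_u=E[(q/u)(\theta)\mid\mathbf x^{(k)}]$ is a bounded martingale. By identifiability and Doob's consistency theorem, it converges to $(q/u)(\theta)$. Hence $\kappa\{m_u\mid m_q\}\to\int q\log(q|W|)$. Part (a) and bounded convergence now give (1.2). □

## APPENDIX E: PROOF OF THEOREM 2(c)

Near the exceptional set, (iii) can fail. We show that it holds on average over the scales that matter. Rescale so that $|\Theta|=1$, which does not affect the assertion.

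*Step* 1. Put $v(\theta,t)=-\log V(\theta,e^{-t})\ge0$. Estimate (B.3) holds with $D=\Theta$. So, with $N=3/\gamma$ fixed from now on,

$$\int(v(\theta,t)-Nt)_+\,d\theta\le Ce^{-t}.$$

Let $w(\theta,t)$ be the definable function obtained by truncating $-\log U(\theta,e^{-t})$ to $[0,Nt]$. Suppressing $\theta$, (B.2) gives

$$w(t-1)\le v(t)\le w(t)+1+(v(t)-Nt)_+.\tag{E.1}$$

For large $t$, let $J_t=[t-3\log t,\,t+3\log t]$ and

$$\xi(\theta,t)=\sup\{w(t_2)-w(t_1)-N(t_2-t_1):t_1\le t_2\text{ in }J_t\}\ge0 .$$

The function $\omega(t)=w(t)/t$ has values in $[0,N]$. By (O2), its total variation is bounded uniformly in $\theta$. The identity

$$w(t_2)-w(t_1)=t_2\{\omega(t_2)-\omega(t_1)\}+\omega(t_1)(t_2-t_1)$$

shows that $\xi(\theta,t)$ is at most $2t$ times the variation of $\omega$ on $J_t$. Since $\int_{\{t:s\in J_t\}}dt/\log t$ is bounded in $s$, it follows that

$$\int^\infty\frac{\bar\xi(t)}{t\log t}\,dt<\infty,\qquad\text{where }\bar\xi(t)=\int_\Theta\xi(\theta,t)\,d\theta .$$

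By Lemma 1, $\bar\xi$ has a limit at infinity. Since $1/(t\log t)$ is not integrable, that limit is zero.

*Step* 2. Let $t=\frac12\log k$, and let $B$ be the Hellinger ball in $\Theta$ of radius $e^{-t}$ about $\theta$. We claim that there are functions $\epsilon_k\ge0$, with $\int\epsilon_k\to0$, such that almost everywhere

$$-E_\theta\log\int_BL\,d\tau\le v(t)+C+\epsilon_k(\theta),\tag{E.2}$$

$$-\log\int_\Theta e^{-kh^2(\theta,\tau)/2}\,d\tau\ge v(t)-C-\epsilon_k(\theta).\tag{E.3}$$

By (C.2), $-\log\int_BL$ exceeds $\log2+v(t+j)$ with probability at most $4e^{-j}$. Its expectation is therefore at most

$$\log2+v(t)+4\sum_{j\ge0}e^{-j}\{v(t+j+1)-v(t+j)\}.$$

For $j\le2\log t$, (E.1) bounds the increment by $1+2N+\xi(\theta,t)+(v(t+j+1)-N(t+j+1))_+$. The other terms have total integral at most $C\sum_{j>2\log t}e^{-j}(t+j)\to0$. This proves (E.2).

For (E.3), split the integral at the radii $e^{j-t}$, $0\le j\le2\log t$. By (E.1), the ball of radius $e^{j-t}$ has volume at most $\exp\{-w(t)+N(j+1)+\xi\}$. On the $j$th shell, $j\ge1$, the integrand is at most $\exp(-e^{2j-2}/2)$. Outside the last ball it is at most $e^{-at^4}\le e^{-w(t)}$. The integral is thus at most $Ce^{-w(t)+\xi}$, and (E.1) gives (E.3).

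*Step* 3. For a bounded probability density $q$, we have

$$-\int q(\theta)\log\Big\{\int q(\tau)e^{-kh^2(\theta,\tau)/2}d\tau\Big\}d\theta\le I\{q\mid\mathcal M^k\}\le\int q(\theta)D_k(\theta,\mathbf 1_\Theta)\,d\theta .$$

The lower bound is due to Haussler and Opper [14]. The upper bound holds because the Bayes mixture minimizes the average redundancy. Hence, with $C$ independent of $q$,

$$-\log\sup q-C-o(1)\le I\{q\mid\mathcal M^k\}+\int q\log V_k\le C+o(1).\tag{E.4}$$

By (E.2), $c\le C$ almost everywhere. Comparing (E.4) with part (b) for uniform densities on compact subsets of $\Theta^*$ gives $c\ge-C$ almost everywhere.

Now write $q=(1-\eta)q_1+\eta q_2$, where $q_1$ and $q_2$ are the normalized restrictions of $q$ to a compact $K\subset\Theta^*$ and to its complement. By the chain rule, the information for $q$ differs from the weighted sum of those for $q_1$ and $q_2$ by at most the binary entropy of $\eta$. Apply part (b) to $q_1$, and (E.4) to $q_2\le\sup q/\eta$. This gives

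$$I\{q\mid\mathcal M^k\}+\int q\log V_k=\int_Kq\,(c-\log q)+O(\eta\log(e/\eta))+o(1).$$

Letting $K$ increase to $\Theta^*$ completes the proof. □

## APPENDIX F: PROOF OF THEOREM 3

Write $F_k(A)=\int_Af_k$ and $\lambda^*=\max_K\lambda$. By Lemma 2 and (ii), $f_k=k^{\lambda+o(1)}$ uniformly on $K$. Since $K$ is the closure of its interior, both $F_k(K)$ and $\sup_Kf_k$ equal $k^{\lambda^*+o(1)}$.

*Step* 1 (Upper bound). Let $A\subset K$ be definable, and take $G$ from Lemma 3. Only $O(\log k)$ of the sets

$$A_j=\{\theta\in A:j\delta\le G(\theta,k)<(j+1)\delta\}$$

are nonempty, and they belong to a single definable family. Let $\varepsilon=k^{-1/4}$, and let $T_1$ and $T_2$ be the $\varepsilon$- and $2\varepsilon$-neighborhoods of the union of their boundaries. By (O4), $|T_2|=O(\varepsilon\log k)$.

Put $q=e^{(j+2)\delta}$ on $A_j$ and $q=0$ off $A$, so that $f_k\le q\le e^{3\delta}f_k$ on $A$. Let $q^+=q+(\sup_Kf_k)\mathbf 1_{T_2}$. Then

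$$\int q^+\le e^{3\delta}F_k(A)+o(F_k(K)).$$

For every $\theta\in A$, the Euclidean $\varepsilon$-ball about $\theta$ lies either in one $A_j$ or in $T_2$. So $q^+\ge f_k(\theta)$ throughout that ball, which eventually contains $B_R$ for any fixed $R$. Lemma 2 gives $\sup_{\theta\in A}D_k(\theta,q^+)\le o(1)$. Thus the minimax redundancy on $A$, and hence $I_k^*(A)$, is at most $\log\int q^++o(1)$. Since $\delta$ is arbitrary,

$$\exp I_k^*(A)\le F_k(A)+o(F_k(K)),\tag{F.1}$$

and the same bound holds for the minimax redundancy.

*Step* 2 (Lower bound). Take $A=K$. For $\theta\in K\setminus T_1$, the function $q$ is constant on the $\varepsilon$-ball about $\theta$, and is at most $k^Cq(\theta)$ elsewhere. By (i), with $R=ak^{1/4}$ for a small $a$,

$$\int qL\le q(\theta)V_k(\theta)\{Y(W)+k^CY(W\setminus B_R)\}.$$

Lemma 2 shows that the second term changes the expected logarithm by $o(1)$. So $D_k(\theta,q)\ge-3\delta-o(1)$ uniformly on $K\setminus T_1$.

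On $T_1$, we use $D_k(\theta,q)\ge-\log\int q\ge-C\log k$. This set has mass at most $k^{-1/4+o(1)}$ under the prior $q/\int q$. The information for that prior is therefore at least $\log F_k(K)-3\delta-o(1)$. This proves (3.1) and the minimax assertion.

*Step* 3 (Convergence). For definable $A\subset K$, Lemmas 1 and 3 show that $\pi_k(A)=F_k(A)/F_k(K)$ is eventually within any prescribed factor of a definable function of $k$. It therefore converges. Approximating continuous functions by step functions on boxes, we see that $\pi_k$ has a weak limit $\pi_K$. Since $f_k=k^{\lambda+o(1)}$, this limit is carried by $\{\lambda=\lambda^*\}$.

For a finite partition into sets $S_i$, the chain rule gives

$$I\{Q\mid\mathcal M^k\}\le\sum_iQ(S_i)\{I_k^*(S_i)-\log Q(S_i)\}.\tag{F.2}$$

Take a definable partition of $K$, and let $Q_k$ be asymptotically maximizing. By (3.1), (F.1) and (F.2), there are positive $\eta_k\to0$ with

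$$\sum_iQ_k(S_i)\log\frac{Q_k(S_i)}{\pi_k(S_i)+\eta_k}\le o(1).$$

Pinsker's inequality gives $Q_k(S_i)-\pi_k(S_i)\to0$. The partition may be arbitrarily fine, so $Q_k\to\pi_K$. □

## APPENDIX G: PROOF OF THEOREM 5

We use two facts about any finite collection of positive subanalytic functions.

*Preparation* (Lion and Rolin [17]). Single out a variable $y$. The domain splits into finitely many cells on which, after a subanalytic translation and a change of sign of $y$, each function is $\asymp$ a subanalytic function of the other variables times a rational power of $y$. Apart from graphs, the cells have fibers $y_0<y<y_1$, with $0\le y_0<y_1\le\infty$.

*Rectilinearization* (Cluckers and Miller [6], Theorem 1.5). Up to a null set, the domain is a finite disjoint union of diffeomorphic images of sets $P\times(0,1)^l$, with $P$ bounded and open. On each, the functions and the Jacobian are $\asymp$ rational monomials in the last $l$ coordinates.

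Apply rectilinearization to $g(\cdot,\theta)$ and $1+|\mathbf x|$ on $\{g>0\}$. Integrability of a monomial on a cube is an open condition on its exponents, so condition 3 follows.

*Step* 1. Consider the functions that, on each of finitely many subanalytic pieces, vanish or are $\asymp b_0\prod_{j=1}^m\log b_j$, with $b_0>0$ and $b_j\ge2$ subanalytic. We claim that this class is closed under integration whenever the integrals are finite.

Integrate one variable at a time. Cells on which the inner integral diverges may be discarded, since the full integral is finite. After preparation and the substitution $s=\log y$, we must estimate

$$\int_{s_0}^{s_1}e^{\nu s}\prod_j\ell_j(s)\,ds .$$

Here each $\ell_j\ge1$ is affine in $s$, with a fixed rational slope and an intercept that is the logarithm of a subanalytic function.

If $\nu\ne0$, let $s^*$ be the endpoint at which $e^{\nu s}$ is larger. Both $\ell_j(s)/\ell_j(s^*)$ and its reciprocal are at most $1+C|s-s^*|$. So the integral is $\asymp\min(1,s_1-s_0)$ times the integrand at $s^*$. If $\nu=0$, it is $\asymp(s_1-s_0)$ times the integrand at the midpoint. The claim follows from

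$$\min(1,s_1-s_0)\asymp1-y_0/y_1,\qquad s_1-s_0\asymp(1-y_0/y_1)\log(2y_1/y_0).$$

*Step* 2. By Lemma 1 and (O3), $\log Z$ is locally bounded on an open dense definable set $\Theta'\subset\Theta^*$. For fixed $\theta\in\Theta'$ and $\tau$ in a small ball about it,

$$h^2(\theta,\tau)\asymp\iint\Big(\sqrt{g(\mathbf x,\theta)g(\mathbf x',\tau)}-\sqrt{g(\mathbf x',\theta)g(\mathbf x,\tau)}\Big)^2d\mathbf x\,d\mathbf x',$$

because the right side equals $2Z(\theta)Z(\tau)(1-A_{(1/2,1/2)}^2)$. So $h^2(\theta,\cdot)$ belongs to the class of Step 1. Rectilinearization and (i) show that $C^{-1}\Phi(r/C)\le V(\theta,r)\le C\Phi(Cr)$ for small $r$, where $\Phi$ is a finite sum of terms

$$\int_{(0,1)^l}\mathbf y^\beta\,\mathbf 1\Big\{\mathbf y^\alpha\prod_j(1+|\log\mathbf y^{\gamma_j}|)\le r^2\Big\}\,d\mathbf y$$

with rational exponent vectors. There are only countably many such functions $\Phi$. By (iii), points with the same $\Phi$ have the same rate.

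Having the same rate is a definable equivalence relation, by (B.2). By (O1), its classes in $\Theta'$ have a definable set of representatives. This set is countable, hence finite. As in the proof of Theorem 4(b), the interior of each class becomes homogeneous after a closed set of lower dimension is deleted. □

## APPENDIX H: PROOFS OF THEOREMS 6 AND 7

*Theorem* 6. Given $\eta>0$, choose $K$ so that $S=\Theta\setminus K$ satisfies $\mathcal N(S,r)\le\eta/V(\theta_0,r)$ for small $r$. We may enlarge $K$ to any finite union of closed boxes in $\Omega$ that contains it.

For each $j\ge0$, spread mass $2^{-j-1}$ uniformly over the centers of a minimal cover of $S$ of radius $e^{-j}/\sqrt k$. Call the resulting prior $\nu$. Let $\theta\in S$, and apply (C.2) to the nearest center at level $j$. By (iii) at $\theta_0$ and Lemma 2, for large $k$,

$$-\log\int L\,d\nu\le\log\{\eta f_k(\theta_0)\}+C(1+j)$$

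with probability at least $1-4e^{-j}$. Taking expectations gives $\exp I_k^*(S)\le C\eta f_k(\theta_0)$, with $C$ independent of $K$ and $\eta$.

By bounded convergence, $F_k(A)/f_k(\theta_0)\to\int_A\pi$ for $A\subset K$. Hence (3.1) and (F.2) give

$$\int_\Omega\pi\le\liminf_k\frac{\exp I_k^*(\Theta)}{f_k(\theta_0)}\le\limsup_k\frac{\exp I_k^*(\Theta)}{f_k(\theta_0)}\le\int_K\pi+C\eta .$$

This proves that $\pi$ is proper, and gives the expansion. Now repeat the last argument of Appendix F, with $S$ added to a definable partition of $K$. For each fixed box in $\Omega$, it shows that the mass under $Q_k$ is eventually within $O(\sqrt\eta)$ of the mass under $\pi/\int_\Omega\pi$. Letting $\eta\to0$ proves weak convergence. □

*Theorem* 7. The conditions on $S_{k,R}$, together with (iii), give $V_k(\theta)\asymp|\det\Gamma_k|$. For a Euclidean ball $S$ and fixed $T$, the moments of $\int_S\min\{L(\theta+\Gamma_ku),T\}\,du$ converge, by bounded convergence, to those of $\int_S\min(L_\infty,T)$. These bounded variables therefore converge in law.

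By (D.1) and Lemma 2, we may let $T\to\infty$ and then $S\uparrow\mathbb R^d$, with errors that are uniformly small in probability for large $k$. Thus $|\det\Gamma_k|^{-1}\int_WL$ converges in law to $\int L_\infty$. Its logarithm is uniformly integrable by Lemma 2, which gives the result. □
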